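\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\ascr}{\mathscr A}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\dz}[1]{{\mathcal D}(#1)}
\newcommand*{\jd}[1]{{\mathcal N}(#1)}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\esf}{\mathsf E}
\newcommand*{\hsf}{\mathsf h}
\newcommand*{\D}{\,\mathrm d}
\newcommand*{\Hc}[2]{$(\mathrm H_{#1,#2})$}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}
\title[Unbounded strictly hyponormal operators]{Unbounded Strictly Hyponormal Operators:\\ Subnormality and Similarity}
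\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed densely defined operator $S$ such that $\|S^*f\|\Le c\|Sf\|$ on its domain for some $c<1$ is proved to be similar to a positive symmetric operator, and hence to a subnormal one. Up to similarity, such operators are characterized by the requirement that both $S$ and $-S$ be similar to positive symmetric operators. If the corresponding inequality holds for all powers of $|S^*|$ and $|S|$ with $c\Le 0.45$, then $S$ itself is subnormal, and this fails for $c>1/2$. An intrinsic characterization of subnormal operators with dense range is given. No assumption is made on the domain of $S^2$. For composition operators in $L^2$-spaces, the inequality $\hsf_\phi\circ\phi\Le\frac14\hsf_\phi$ is shown to imply subnormality, with the best constant, and a lower resolvent bound alone is shown to imply similarity to a subnormal operator. A question of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel on matrix symbols is answered in the negative.
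\end{abstract}
\maketitle

\section{PRELIMINARIES}
\subsection{Introduction}
The inequality $\|S^*f\|\Le\|Sf\|$, known as hyponormality, is necessary for an operator $S$ to have a normal extension. That it is not sufficient has been known since Halmos \cite{hal}. For bounded operators, the missing information is supplied by positivity conditions on all powers of $S$ (cf.\ \cite{hal,bra,emb,lam}). These conditions do not characterize unbounded subnormal operators, whose squares may even have trivial domain (cf.\ \cite{bjjs16}). The classical descriptions valid in general postulate a semispectral measure (cf.\ \cite{bis,foi}), and most other criteria need an invariant domain (see \cite{ss2,ss98} and the survey \cite{sz}).

Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite[Theorem 9]{bjjs15} removed the need for an invariant domain in the class of composition operators. They derived subnormality from the existence of a family of probability measures obeying a consistency condition. That family still has to be found, and Lambert's moment condition does not guarantee that it exists (cf.\ \cite{jjs}; see \cite{bjjs17,bjjs26} for further developments). This leaves the problem of finding criteria which apply to arbitrary closed operators and involve nothing but the operator itself.

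In this paper we show that the hyponormality inequality becomes such a criterion once it holds with room to spare. Call a closed densely defined operator $S$ \emph{strictly hyponormal} if, for some $c<1$,
\begin{align*}
\dz S\subseteq\dz{S^*}\quad\text{and}\quad\|S^*f\|\Le c\|Sf\|,\quad f\in\dz S.
\end{align*}
These are the $q$-hyponormal operators of \^Ota with $q=c^2<1$ (cf.\ \cite{ota,osz}). Apart from zero, all of them are unbounded. We prove that \emph{every strictly hyponormal operator is similar to a positive symmetric operator}, and thus to a subnormal one. More precisely, $S$ is similar to a strictly hyponormal operator if and only if both $S$ and $-S$ are similar to positive symmetric operators. Moreover, among operators which satisfy, for some $\delta>0$,
\begin{align}\tag{R}\label{R}
\|(S-z)f\|\Ge\delta|z|\,\|f\|,\quad z\in\cbb,\ f\in\dz S,
\end{align}
hyponormality, subnormality and symmetry all coincide up to similarity (cf.\ Theorem \ref{main}). If the gap between $|S^*|$ and $|S|$ is wide enough and persists for all their powers, then no similarity is needed and $S$ is subnormal (cf.\ Theorem \ref{gap}).

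Several earlier ideas are used. Theorem \ref{phase} is a domain-free version of the polar decomposition approach of Stochel and Szafraniec \cite{ss98} (see also \cite{bisg}). The scalar predecessors of our results say that a sufficiently log-convex sequence is a moment sequence (cf.\ \cite{boas,kv}) and that every log-convex sequence is comparable to one (cf.\ \cite{bh}). These concern weighted shifts, for which $|S|$ and $|S^*|$ commute; we assume no commutativity. Our square function estimates follow McIntosh's treatment of sectorial operators \cite{mc}, although here the resolvent set is empty. Projections onto the eigenspaces of $S^*$ were used in similarity problems by Kwon and Treil \cite{kt}. Lemma \ref{strict} is modeled on the Friedrichs inequality for analytic functions \cite{fri}.

The paper has three parts, of which the first fixes notation. The second is about general operators. Section \ref{sphase} contains a characterization of subnormality which is free of unknowns for operators with dense range (cf.\ Corollary \ref{dense}). Section \ref{sgap} deduces the gap criterion from it. Sections \ref{ssq} and \ref{ssim} are devoted to the similarity theorem. The third part treats composition operators. Section \ref{scomp} gives criteria for subnormality in terms of $\hsf_\phi$ alone (cf.\ Theorem \ref{comp}). Section \ref{smat} answers the question on matrix symbols raised in \cite[Section 3.1]{bjjs15}. In Section \ref{scsim} we prove that for composition operators \eqref{R} by itself implies similarity to a subnormal operator (cf.\ Theorem \ref{csim}). Section \ref{sex} shows that the hypotheses cannot be substantially relaxed.

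\subsection{Prerequisites}
Hilbert spaces are complex, and inner products are linear in the first variable. We write $\dz S$ and $\jd S$ for the domain and the kernel of $S$, and $\ogr\hh$ for the bounded operators on $\hh$. A densely defined operator is \emph{subnormal} if it has a normal extension in a possibly larger Hilbert space. Symmetric operators are subnormal, and subnormal operators are hyponormal. An operator $S$ is \emph{similar} to an operator with a given property if it acquires this property in some equivalent inner product. Condition \eqref{R} is invariant under similarity.

Let $S$ be closed and densely defined, with polar decomposition $S=U\varLambda$, where $\varLambda=|S|$. Then $S^*=\varLambda U^*$ and $|S^*|^p=U\varLambda^pU^*$. Given $p,c\in(0,\infty)$, we say that $S$ satisfies \Hc pc if
\begin{align*}
\dz{|S|^p}\subseteq\dz{|S^*|^p}\quad\text{and}\quad\big\||S^*|^pf\big\|\Le c^p\big\||S|^pf\big\|,\quad f\in\dz{|S|^p}.
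\end{align*}
Thus \Hc p1 is $p$-hyponormality, and strict hyponormality is \Hc1c with $c<1$.

We use two standard facts on positive selfadjoint operators (cf.\ \cite[Chapter 10]{sch}). If $\dz A\subseteq\dz B$ and $\|Bf\|\Le\|Af\|$ for $f\in\dz A$, then $(I+A^2)^{-1}\Le(I+B^2)^{-1}$, and the hypothesis is inherited by $A^\theta$ and $B^\theta$ for $0<\theta<1$ (the Heinz inequality).

\begin{lem}\label{basic}
Suppose $S$ satisfies \Hc pc. Then
\begin{enumerate}
\item[(i)] $S$ satisfies \Hc ac whenever $0<a\Le p$,
\item[(ii)] $S=0\oplus S_0$, where $S_0$ is injective and satisfies \Hc pc,
\item[(iii)] if $S$ is injective, then $U$ is an isometry, $U^*\dz{\varLambda^p}\subseteq\dz{\varLambda^p}$, and there is a unique $Y_p\in\ogr\hh$ such that $Y_p\varLambda^pf=\varLambda^pU^*f$ for $f\in\dz{\varLambda^p}$; moreover, $\|Y_p\|\Le c^p$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) is the Heinz inequality. Since $\jd S\subseteq\jd{S^*}$, the kernel of $S$ reduces $S$, which gives (ii). Assertion (iii) follows from $|S^*|^p=U\varLambda^pU^*$ and the density of the range of $\varLambda^p$.
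\end{proof}

Let $(X,\ascr,\mu)$ be a $\sigma$-finite measure space and $\phi$ a nonsingular transformation of $X$. Assume that $\hsf=\hsf_\phi=\mathrm d(\mu\circ\phi^{-1})/\mathrm d\mu$ is finite a.e.\ $[\mu]$. Then $C_\phi f=f\circ\phi$ is a closed densely defined operator in $L^2(\mu)$ with domain $L^2((1+\hsf)\D\mu)$. Denote by $\esf$ the conditional expectation with respect to $\phi^{-1}(\ascr)$. We recall from \cite{bjjs14} and \cite[Section 1.2]{bjjs15} that $0<\hsf\circ\phi<\infty$ a.e.\ $[\mu]$, and that the polar decomposition of $C_\phi$ is given by
\begin{align}\label{polar}
|C_\phi|f=\hsf^{1/2}f,\qquad Uf=\frac{f\circ\phi}{(\hsf\circ\phi)^{1/2}},\qquad UU^*=\esf.
\end{align}
In particular $U(uf)=(u\circ\phi)Uf$, and $U$ is an isometry if $\hsf>0$ a.e.\ $[\mu]$. In the latter case,
\begin{align}\label{Ep}
\esf\big((\hsf\circ\phi/\hsf)^p\big)\Le c^{2p}\text{ a.e.\ $[\mu]$}\quad\Longrightarrow\quad C_\phi\text{ satisfies \Hc pc.}
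\end{align}
Indeed, $\||C_\phi^*|^pf\|^2=\int(\hsf\circ\phi)^p|\esf f|^2\D\mu$ and $|\esf f|^2\Le\esf(\hsf^{-p})\,\esf(\hsf^p|f|^2)$.

\section{A GAP TECHNIQUE IN SUBNORMALITY}
\subsection{\label{sphase}Phase sequences}
Let $S$ be a densely defined operator in $\hh$. We call $\{K_n\}_{n=0}^\infty\subseteq\ogr\hh$ a \emph{phase sequence} of $S$ if $K_0=I$ and
\begin{align}\label{ph}
\is{K_{n+1}Sf}{g}=\is{K_nf}{Sg},\quad f,g\in\dz S,
\end{align}
for all $n\Ge0$. Put $K_{-n}=K_n^*$. Interchanging $f$ and $g$ and taking complex conjugates, we see that \eqref{ph} then holds for all $n\in\zbb$. The sequence is \emph{positive definite} if $\sum_{i,j=0}^m\is{K_{j-i}f_i}{f_j}\Ge0$ for all $m\Ge0$ and $f_0,\dots,f_m\in\hh$.

\begin{thm}\label{phase}
A densely defined operator $S$ is subnormal if and only if it has a positive definite phase sequence.
\end{thm}
\begin{proof}
Let $N$ be a normal extension of $S$. Set $V=v(N)$, where $v(z)=\bar z/z$ for $z\ne0$ and $v(0)=1$. Then $V$ is unitary, commutes with $N$, and $VN=N^*$. Hence the compressions of $V^n$ to $\hh$ form a positive definite phase sequence.

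Conversely, let $\{K_n\}$ be such a sequence. The sequence which equals $K_n$ at the index $2n$ and vanishes at odd indices is positive definite as well. By Naimark's theorem \cite[Theorem I.7.1]{nf}, it is the compression to $\hh$ of the powers of a unitary operator $V$ on a Hilbert space $\kk=\bigvee_{m\in\zbb}V^m\hh$. By \eqref{ph}, $\is{V^{m+2}Sf}{g}=\is{V^mf}{Sg}$ for all $m\in\zbb$, both sides being zero for odd $m$. Therefore
\begin{align*}
\is{V^{m+1}Sf}{V^kg}=\is{V^mf}{V^{k+1}Sg},\quad f,g\in\dz S,\ m,k\in\zbb.
\end{align*}
The vectors $V^mf$ with $f\in\dz S$ span a dense subspace of $\kk$. So the formula $A(V^mf)=V^{m+1}Sf$ correctly defines a symmetric operator $A$ on this subspace. It satisfies $VA=AV$ and $S\subseteq V^*A$.

The deficiency subspaces $\mathcal N_\pm$ of $A$ reduce $V$. Those of $A\oplus(-A)$ are $\mathcal N_+\oplus\mathcal N_-$ and $\mathcal N_-\oplus\mathcal N_+$. The flip $(u,u')\mapsto(u',u)$ maps one unitarily onto the other and commutes with $V\oplus V$. The corresponding selfadjoint extension $B$ of $A\oplus(-A)$ thus commutes with $V\oplus V$. Hence $(V\oplus V)^*B$ is a normal extension of $S$.
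\end{proof}

Condition \eqref{ph} says that $K_{n+1}S\subseteq S^*K_n$. If $S$ has dense range, this determines $K_{n+1}$, and we obtain the following.

\begin{cor}\label{dense}
A densely defined operator $S$ with dense range is subnormal if and only if the recursion $K_0=I$, $K_{n+1}(Sf)=S^*K_nf$ $(f\in\dz S)$ defines bounded operators which form a positive definite sequence.
\end{cor}

Applied to $S-\lambda$, this test decides subnormality whenever at least one complex number is not an eigenvalue of $S^*$.

\subsection{\label{sgap}The gap criterion}
When the range is not dense, a phase sequence has to be chosen. The polar decomposition suggests a choice.

\begin{thm}\label{gap}
Let $c>0$ be such that $\sum_{n=1}^\infty c^{n^2}\Le\frac12$, for instance $c\Le0.45$. If a closed densely defined operator $S$ satisfies \Hc pc for every $p\in\nbb$, then $S$ is subnormal.
\end{thm}
\begin{proof}
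By Lemma \ref{basic} we may assume that $S$ is injective. Let $Y_k$ be as in that lemma, and put $Y_0=U^*$. We claim that
\begin{align}\label{YL}
Y_{k+1}\varLambda\subseteq\varLambda Y_k,\quad k\Ge0.
\end{align}
If $f=\varLambda^kg$ with $g\in\dz{\varLambda^{k+1}}$, then $Y_kf=\varLambda^kU^*g\in\dz\varLambda$ and $\varLambda Y_kf=\varLambda^{k+1}U^*g=Y_{k+1}\varLambda f$. As $\varLambda$ is injective, these vectors $f$ form a core for $\varLambda$. Since $\varLambda$ is closed, \eqref{YL} follows.

Set $K_0=I$ and $K_n=(Y_1Y_2\cdots Y_n)(Y_{n-1}\cdots Y_1Y_0)$ for $n\Ge1$. Then $\|K_n\|\Le c^{n^2}$. For $f\in\dz S$, the equality $Y_0U=I$ and \eqref{YL} give
\begin{align*}
K_{n+1}Sf=(Y_1\cdots Y_{n+1})(Y_n\cdots Y_1)\varLambda f=\varLambda(Y_0\cdots Y_n)(Y_{n-1}\cdots Y_0)f=S^*K_nf.
\end{align*}
So $\{K_n\}$ is a phase sequence of $S$. It is positive definite because
\begin{align*}
\sum_{i,j}\is{K_{j-i}f_i}{f_j}\Ge\Big(1-2\sum_{n=1}^\infty c^{n^2}\Big)\sum_i\|f_i\|^2\Ge0.
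\end{align*}
It remains to apply Theorem \ref{phase}.
\end{proof}

\subsection{\label{ssq}Square function estimates}
We now assume a gap for one power only. The first step is a resolvent bound.

\begin{lem}\label{res}
If $S$ satisfies \Hc pc for some $p>0$ and $c<1$, then \eqref{R} holds.
\end{lem}
\begin{proof}
We may assume that $S$ is injective. Since \Hc pc is preserved under multiplication of $S$ by scalars, it suffices to treat $|z|=1$, with $\delta$ depending only on $p$ and $c$. Put $j(\lambda)=1-2(1+\lambda^{2p})^{-1}$ and $J=j(\varLambda)$. Then $\|J\|\Le1$, and \Hc pc gives $J\Ge j(|S^*|/c)$. Hence $U^*JU\Ge j(\varLambda/c)$. Consider the function
\begin{align*}
b(\lambda)=\lambda^2j(\lambda/c)-j(\lambda)=\lambda^2\big(j(\lambda/c)-j(\lambda)\big)+(\lambda^2-1)j(\lambda),\quad\lambda\Ge0.
\end{align*}
The two summands on the right are nonnegative and have no common zero, and $b(\lambda)/\lambda^2\to1$ as $\lambda\to\infty$. So $b(\lambda)\Ge\eta(1+\lambda^2)$ for some $\eta>0$. For $f\in\dz S$ and $|z|=1$, we obtain
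\begin{align*}
\eta(\|f\|^2+\|Sf\|^2)&\Le\is{JSf}{Sf}-\is{Jf}{f}=\operatorname{Re}\is{J(S-z)f}{(S+z)f}\\
&\Le\sqrt2\,\|(S-z)f\|\,(\|f\|^2+\|Sf\|^2)^{1/2}.
\end{align*}
Thus $\delta=\eta/\sqrt2$ will do.
\end{proof}

The following assumptions stay in force until the end of the proof of Lemma \ref{strict}.
\begin{align}\label{stand}
\begin{minipage}{65ex}
The operator $S$ is closed, densely defined and injective. It satisfies \eqref{R} and \Hc ac, where $0<a\Le\frac12$ and $c>0$ is arbitrary.
\end{minipage}
\end{align}
The letter $C$ stands for constants which depend only on $a$, $c$ and $\delta$. We write $z=r\zeta$ with $r>0$ and $|\zeta|=1$. Let $\omega$ be the planar Lebesgue measure, and put $\mathrm d\tau(z)=|z|^{-2}\mathrm d\omega(z)$. Define
\begin{align*}
D=(\varLambda^2+r^2)^{1/2},\quad Q=\varLambda D^{-1},\quad G=rD^{-1},\quad\varPsi=(QG)^a.
\end{align*}
These operators depend on $r$. The last three are commuting positive contractions, and $Q^2+G^2=I$. We equip $\hh$ with the Hilbertian norms
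\begin{align*}
|f|_r=\big(\|\varPsi f\|^2+\|\varPsi U^*f\|^2\big)^{1/2},\quad r>0.
\end{align*}
Since $\varPsi=\psi(\varLambda/r)$ with $\psi(s)=s^a(1+s^2)^{-a}$, the spectral theorem gives
\begin{align}\label{sq}
\int_0^\infty|f|_r^2\,\frac{\mathrm dr}r\Le C\|f\|^2,\qquad\lim_{r\to0}|f|_r=\lim_{r\to\infty}|f|_r=0,
\end{align}
and
\begin{align}\label{slow}
|f|_{r'}\Le2|f|_r\quad\text{whenever}\quad r/2\Le r'\Le2r.
\end{align}

As $\varLambda^aG^a=r^aQ^a$, Lemma \ref{basic}(iii) yields $Q^aU^*G^a=G^aY_aQ^a$. Taking adjoints, we get $G^aUQ^a=Q^aY_a^*G^a$. Consequently, for all $g\in\hh$,
\begin{align}\label{comm}
\|Q^\alpha U^*G^\beta g\|+\|G^\alpha UQ^\beta g\|\Le C\|\varPsi g\|\quad\text{if }\alpha\Ge a,\ \beta\Ge2a.
\end{align}
Clearly, $\|Q^\alpha G^\beta g\|\Le\|\varPsi g\|$ if $\alpha,\beta\Ge a$.

Put $W=(S-z)D^{-1}=UQ-\zeta G$. By \eqref{R}, $r\|f\|+\|Sf\|\Le C\|(S-z)f\|$ for $f\in\dz S$. So $M=(W^*W)^{-1}$ exists and $\|M\|\Le C$. Set
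\begin{align*}
P_z=I-WMW^*,\qquad L_z=D^{-1}MW^*.
\end{align*}
Then $P_z$ is the orthogonal projection onto $\jd{S^*-\bar z}$, $\|zL_z\|\Le C$, and
\begin{align}\label{left}
(S-z)L_z=I-P_z,\qquad L_z(S-z)\subseteq I.
\end{align}
We call a family $\{X_z\}_{z\ne0}\subseteq\ogr\hh$ \emph{small} if $\|X_zf\|\Le C|f|_r$ for all $z$ and $f$. We write $X_z\equiv X_z'$ if the difference is small. Smallness is preserved under sums and under multiplication on the left by uniformly bounded families.

\begin{lem}\label{small}
The families $G^aP_z$, $Q^aU^*P_z$, $(M-I)G$ and $zL_z+G^2$ are small. Moreover,
\begin{align}\label{bdd}
|P_zf|_r\Le C|f|_r,\qquad|zL_zf|_r\Le C|f|_r,\quad f\in\hh.
\end{align}
\end{lem}
\begin{proof}
We have $W^*W=I-Z$ with $Z=\zeta QU^*G+\bar\zeta GUQ$. By \eqref{comm}, $\|Zg\|\Le C\|\varPsi g\|$. Since $M-I=MZ$, both $(M-I)G$ and $(M-I)QU^*$ are small. As $W^*=QU^*-\bar\zeta G$, this gives $MW^*\equiv W^*$. Therefore
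\begin{align*}
zL_z&=\zeta GMW^*\equiv\zeta GQU^*-G^2\equiv-G^2,\\
P_z&\equiv I-WW^*=Q^2-UQ^2U^*+\zeta GQU^*+\bar\zeta UQG\equiv Q^2-UQ^2U^*.
\end{align*}
It follows that
\begin{align*}
G^aP_z\equiv G^aQ^2-G^aUQ^2U^*,\qquad Q^aU^*P_z\equiv Q^aG^2U^*-Q^aU^*G^2.
\end{align*}
By \eqref{comm} and the inequality following it, all four terms on the right-hand sides are small.

The first inequality in \eqref{bdd} is now immediate. The second follows from $zL_z\equiv-G^2$, from $|g|_r\Le\sqrt2\|g\|$, and from the smallness of $\varPsi G^2$ and $\varPsi U^*G^2$.
\end{proof}

For $z\neq0$, define the Hilbertian seminorm $[f]_z=|P_zf|_{|z|}$, and let $[\cdot,\cdot]_z$ be its sesquilinear form. It is continuous in $z$. Since $P_z(S-z)\subseteq0$, we have
\begin{align}\label{eig}
[Sf,g]_z=z\,[f,g]_z,\quad f\in\dz S,\ g\in\hh.
\end{align}

\begin{lem}\label{area}
The inequalities $C^{-1}\|f\|^2\Le\int[f]_z^2\D\tau(z)\Le C\|f\|^2$ hold for all $f\in\hh$.
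\end{lem}
\begin{proof}
The upper bound follows from \eqref{bdd} and \eqref{sq}. For the lower bound we compute $\partial L_z/\partial\bar z$. Equip $\dz S$ with the graph norm, and let $\iota\colon\dz S\to\hh$ be the inclusion. Denote by $\#$ the adjoint of a bounded operator between these two spaces. The operator $T=S-z\iota$ is bounded below and equals $WD$, where $D\colon\dz S\to\hh$ is an isomorphism. Hence
\begin{align*}
L_z=\iota(T^\#T)^{-1}T^\#,\qquad\iota(T^\#T)^{-1}\iota^\#=r^{-2}GMG.
\end{align*}
So $L_z$ is smooth in $z\ne0$. Since $\partial T/\partial\bar z=0$ and $\partial T^\#/\partial\bar z=-\iota^\#$, we get
\begin{align*}
\frac{\partial L_z}{\partial\bar z}=\iota(T^\#T)^{-1}\iota^\#\big(T(T^\#T)^{-1}T^\#-I\big)=-r^{-2}GMGP_z.
\end{align*}

By Lemma \ref{small} and \eqref{sq}, $\is{zL_zf}{f}$ tends to $0$ as $r\to0$ and to $-\|f\|^2$ as $r\to\infty$, uniformly in $\zeta$. Here the injectivity of $\varLambda$ is used. Green's formula for $\is{L_zf}{f}$ on annuli thus gives
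\begin{align}\label{repro}
\pi\|f\|^2=\lim_{R\to\infty}\int_{1/R<|z|<R}\is{GP_zf}{MGf}\D\tau(z).
\end{align}
The equality $W^*P_z=0$ means that $GP_z=\zeta QU^*P_z$. So the integrand equals
\begin{align*}
\zeta\is{Q^aU^*P_zf}{Q^{1-a}Gf}+\is{GP_zf}{(M-I)Gf}.
\end{align*}
Applying Lemma \ref{small} to the vector $P_zf$, we see that $\|Q^aU^*P_zf\|$ and $\|GP_zf\|$ are at most $C[f]_z$. The families $Q^{1-a}G$ and $(M-I)G$ are small. Hence the modulus of the integrand is at most $C[f]_z|f|_r$. Now \eqref{repro}, \eqref{sq} and the Cauchy--Schwarz inequality give $\|f\|^2\Le C\big(\int[f]_z^2\D\tau\big)^{1/2}\|f\|$.
\end{proof}

Lemma \ref{area} and \eqref{eig} already show that $S$ is similar to a subnormal operator. The next section obtains more from the fact that $[f]_z$ behaves like the modulus of a holomorphic function.

\subsection{\label{ssim}The similarity theorem}
\begin{lem}\label{holo}
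There is $\varepsilon\in(0,\frac12)$, depending only on $a$, $c$ and $\delta$, with the following property. For every $z\ne0$ there is a linear map $f\mapsto F_f$ from $\hh$ to holomorphic Hilbert space valued functions on the disc $\varDelta_z=\{w\colon|w-z|<\varepsilon|z|\}$ such that
\begin{align*}
C^{-1}[f]_w\Le\|F_f(w)\|\Le C[f]_w,\quad w\in\varDelta_z,\ f\in\hh.
\end{align*}
\end{lem}
\begin{proof}
By \eqref{bdd}, we can choose $\varepsilon$ so that $\varepsilon zL_z$ has norm at most $\frac12$ with respect to both $\|\cdot\|$ and $|\cdot|_r$. Put
\begin{align*}
F_f(w)=P_z\big(I-(w-z)L_z\big)^{-1}f,\quad w\in\varDelta_z,
\end{align*}
and regard it as a vector of the completion of $(\hh,|\cdot|_r)$. Then $F_f$ is holomorphic and $|F_f(w)|_r\Le C|f|_r$.

Let $g=(I-(w-z)L_z)^{-1}f$. By \eqref{left}, $f=F_f(w)+(S-w)L_zg$. So $P_wf=P_wF_f(w)$, and \eqref{bdd} with \eqref{slow} gives $[f]_w\Le C|F_f(w)|_r$.

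If $f=(S-w)k$ with $k\in\dz S$, then $g=(S-z)k$, and thus $F_f(w)=0$. Therefore $F_f(w)=F_{P_wf}(w)$ for every $f\in\hh$. This implies that $|F_f(w)|_r\Le C|P_wf|_r\Le C[f]_w$.
\end{proof}

\begin{lem}\label{ray}
The form $\is fg_+=\int_0^\infty[f,g]_r\,\frac{\mathrm dr}r$ is an equivalent inner product on $\hh$, in which $S$ is positive and symmetric.
\end{lem}
\begin{proof}
We begin with a fact on holomorphic functions $F$ in the unit disc $\mathbb D$. For every $\eta>0$ there is $C_\eta$ such that
\begin{align}\label{ehr}
\|F(w)\|^2\Le\eta\int_{\mathbb D}\|F\|^2\D\omega+C_\eta\int_{-1/2}^{1/2}\|F(x)\|^2\D x,\quad|w|\Le\tfrac12.
\end{align}
Suppose this fails for scalar functions. Then there are $F_n$ and $|w_n|\Le\frac12$ such that $|F_n(w_n)|=1$, $\int_{\mathbb D}|F_n|^2\D\omega\Le1/\eta$ and $\int_{-1/2}^{1/2}|F_n|^2\D x\to0$. By Montel's theorem, a subsequence converges to a nonzero holomorphic function vanishing on a segment, which is impossible. Summing over coordinates in an orthonormal basis, we get \eqref{ehr} for Hilbert space valued functions.

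Fix $f\in\hh$. Put $m(\theta)=\int_\rbb[f]^2_{\exp(s+i\theta)}\D s$ and $m^*=\sup_\theta m(\theta)$. By \eqref{bdd} and \eqref{sq}, $m^*\Le C\|f\|^2<\infty$. Choose $\rho>0$ so that $|e^\xi-1|<\varepsilon$ for $|\xi|<\rho$. Apply \eqref{ehr} to $w\mapsto F_f(ze^{\rho w})$, where $z=e^{s+i\theta}$ and $F_f$ is as in Lemma \ref{holo}, and integrate over $s\in\rbb$. This shows that for every $\eta>0$ there is $C'_\eta>0$, independent of $f$, such that
\begin{align}\label{step}
m(\theta')\Le\eta\,m^*+C'_\eta\,m(\theta)\quad\text{whenever }|\theta-\theta'|\Le\rho/2.
\end{align}

We claim that for all $k\in\nbb$ and $\eta>0$ there is $C_{k,\eta}$, independent of $f$, such that $m(\theta)\Le\eta m^*+C_{k,\eta}m(0)$ for $|\theta|\Le k\rho/2$. The case $k=1$ is \eqref{step}. To pass from $k$ to $k+1$, use \eqref{step} with $\eta/2$ and then the induction hypothesis with $\eta/(2C'_{\eta/2})$.

Take $k\Ge2\pi/\rho$ and $\eta=\frac12$. Since $m$ is $2\pi$-periodic, we get $m^*\Le Cm(0)$. By Lemma \ref{area},
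\begin{align*}
\|f\|^2\Le C\int_0^{2\pi}m(\theta)\D\theta\Le Cm(0)\Le C\|f\|^2.
\end{align*}
As $m(0)=\is ff_+$, the two inner products are equivalent. Finally, \eqref{eig} gives $\is{Sf}f_+=\int_0^\infty[f]_r^2\D r\Ge0$ for $f\in\dz S$.
\end{proof}

\begin{lem}\label{strict}
The operator $S$ is strictly hyponormal in the equivalent inner product $\is fg_\bullet=\int[f,g]_z\D\tau(z)$.
\end{lem}
\begin{proof}
Let $f,g\in\dz S$. By \eqref{eig}, $\is{Sf}g_\bullet=\int[f,\bar wg]_w\D\tau(w)$ and $\|Sg\|_\bullet^2=\int[\bar wg]_w^2\D\tau(w)$. Hence
\begin{align}\label{pol}
2\operatorname{Re}\is{Sf}g_\bullet=\|f\|_\bullet^2+\|Sg\|_\bullet^2-\int[f-\bar wg]_w^2\D\tau(w).
\end{align}
Fix $z\neq0$, and put $t=\varepsilon|z|$ and $v(w)=F_f(w)-\bar wF_g(w)$ for $w\in\varDelta_z$. By Lemma \ref{holo}, $\|v(w)\|\Le C[f-\bar wg]_w$. The mean value property gives
\begin{align*}
\int_{\varDelta_z}(w-z)v(w)\D\omega(w)=-\int_{\varDelta_z}|w-z|^2F_g(w)\D\omega(w)=-\frac{\pi t^4}2F_g(z).
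\end{align*}
By the Cauchy--Schwarz inequality, $t^4\|F_g(z)\|^2\Le\frac2\pi\int_{\varDelta_z}\|v\|^2\D\omega$. Thus
\begin{align*}
|z|^2[g]_z^2\Le C\int_{\varDelta_z}[f-\bar wg]_w^2\D\tau(w).
\end{align*}
The $\tau$-measure of $\{z\colon w\in\varDelta_z\}$ is finite and independent of $w$. Integrating with respect to $\tau$, we obtain $\|Sg\|_\bullet^2\Le C_1\int[f-\bar wg]_w^2\D\tau(w)$ with a constant $C_1>1$.

Put $c_1=(1-1/C_1)^{1/2}<1$. By \eqref{pol}, $2\operatorname{Re}\is{Sf}g_\bullet\Le\|f\|_\bullet^2+c_1^2\|Sg\|_\bullet^2$. Replacing $f$ by its scalar multiples, we get $|\is{Sf}g_\bullet|\Le c_1\|f\|_\bullet\|Sg\|_\bullet$. This is \Hc1{c_1} in the new inner product.
\end{proof}

We can now prove the main result of the paper.

\begin{thm}\label{main}
For a closed densely defined operator $S$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is similar to a strictly hyponormal operator,
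\item[(ii)] $S$ is similar to an operator satisfying \Hc pc for some $p>0$ and $c<1$,
\item[(iii)] $S$ satisfies \eqref{R} and is similar to an operator satisfying \Hc pc for some $p>0$ and $c>0$ $($for instance, to a hyponormal operator$)$,
\item[(iv)] $S$ satisfies \eqref{R} and is similar to a subnormal operator,
\item[(v)] both $S$ and $-S$ are similar to positive symmetric operators,
\item[(vi)] $\zeta S$ is similar to a positive symmetric operator whenever $|\zeta|=1$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii), (iv)$\Rightarrow$(iii) and (vi)$\Rightarrow$(v) are clear, and (ii)$\Rightarrow$(iii) follows from Lemma \ref{res}.

(v)$\Rightarrow$(iv) A positive symmetric operator $A$ is subnormal, and $\|(A-z)f\|\Ge|z|\|f\|$ for $\operatorname{Re}z\Le0$. Applying this to $S$ and to $-S$, we get \eqref{R}.

(iii)$\Rightarrow$(i)\&(vi) We may change the inner product and, by Lemma \ref{basic}, split off the kernel and decrease $p$. So we may assume \eqref{stand}. Then (i) follows from Lemmas \ref{area} and \ref{strict}. Since $\zeta S$ satisfies \eqref{stand} too, (vi) follows from Lemma \ref{ray}.
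\end{proof}

\section{APPLICATIONS AND EXAMPLES}
\subsection{\label{scomp}Subnormality of composition operators}
From now on, $\phi$ is a nonsingular transformation of a $\sigma$-finite measure space, and $\hsf=\hsf_\phi<\infty$ a.e.\ $[\mu]$. Put $\hsf_j=\hsf\circ\phi^j$ and
\begin{align*}
\beta_0=1,\qquad\beta_n=\frac1{\hsf_1\hsf_2\cdots\hsf_n},\quad n\in\nbb.
\end{align*}
By \cite[Proposition 24]{bjjs15}, the strong consistency condition makes $\{\beta_n(x)\}_{n=0}^\infty$ a moment sequence for a.e.\ $x$. We show that this consequence already suffices, so that no family of measures has to be found.

\begin{thm}\label{comp}
Suppose $\hsf>0$ a.e.\ $[\mu]$. Then each of the following conditions implies that $C_\phi$ is subnormal:
\begin{enumerate}
\item[(i)] $[\beta_{i+j}(x)]_{i,j=0}^m$ is positive semidefinite for all $m\in\nbb$ and $\mu$-a.e.\ $x$,
\item[(ii)] $\hsf\circ\phi\Le\frac14\hsf$ a.e.\ $[\mu]$.
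\end{enumerate}
\end{thm}
\begin{proof}
(i) Put $k_n=\beta_n/\sqrt{\beta_{2n}}$. By (i), $0<k_n\Le1$. Define $K_nf=U^{*2n}(k_nf)$, where $U$ is the isometry in \eqref{polar}. For $f,g\in\dz{C_\phi}$, we have
\begin{align*}
\is{K_{n+1}C_\phi f}g&=\int k_{n+1}\hsf_1^{1/2}\,Uf\,\overline{U^{2n+2}g}\D\mu,\\
\is{K_nf}{C_\phi g}&=\is{U(k_nf)}{U^{2n+2}(\hsf^{1/2}g)}=\int(k_n\circ\phi)\hsf_{2n+2}^{1/2}\,Uf\,\overline{U^{2n+2}g}\D\mu.
\end{align*}
Since $k_n^2=\hsf_{n+1}\cdots\hsf_{2n}/(\hsf_1\cdots\hsf_n)$, the two integrands coincide. So $\{K_n\}$ is a phase sequence of $C_\phi$.

Given $f_0,\dots,f_m\in L^2(\mu)$, put $g_i=U^{2i}f_i$. The identity $\beta_n\circ\phi^l=\beta_{n+l}/\beta_l$ shows that, for $i\Le j$,
\begin{align*}
\is{K_{j-i}f_i}{f_j}=\is{(k_{j-i}\circ\phi^{2i})g_i}{g_j}=\int\frac{\beta_{i+j}}{\sqrt{\beta_{2i}\beta_{2j}}}\,g_i\bar g_j\D\mu.
\end{align*}
By conjugation, the outer terms are also equal for $i>j$. Summing over $i,j$ and using (i), we see that $\{K_n\}$ is positive definite. Now apply Theorem \ref{phase}.

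(ii) We have $\beta_{n-1}\beta_{n+1}/\beta_n^2=\hsf_n/\hsf_{n+1}\Ge4$ for $n\Ge1$. By a theorem of Katkova and Vishnyakova \cite{kv}, a square matrix with positive entries such that $a_{i,j}a_{i+1,j+1}\Ge4a_{i,j+1}a_{i+1,j}$ for all $i,j$ has positive determinant. Hence (i) holds.
\end{proof}

\begin{exa}
Let $\phi$ be the parent map of a rootless directed tree in which the children of each vertex are enumerated by $\nbb$. Choose positive functions $\mu$ and $h$ on the vertices so that
\begin{align*}
\mu(y)=2^{-k}h(x)\mu(x),\qquad h(y)=4^kh(x),
\end{align*}
whenever $y$ is the $k$th child of $x$. Then $\hsf=h$ and $\hsf\circ\phi\Le\frac14\hsf$, so $C_\phi$ is subnormal. On the other hand, $\mu(\phi^{-2}(\{x\}))=\infty$ for every $x$, so $\dz{C_\phi^2}=\{0\}$. Such operators were first constructed in \cite{bjjs16}. The example shows that Theorems \ref{main} and \ref{comp} apply when no invariant domain is available.
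\end{exa}

\subsection{\label{smat}The matrix case}
Let $\gamma$ be a nonconstant entire function with nonnegative Taylor coefficients at $0$, and let $A$ be an invertible matrix. By \cite[Theorem 32]{bjjs15}, $C_A$ is subnormal in $L^2(\rbb^\kappa,\gamma(\|x\|^2)\D x)$ if $A$ is normal. The converse is true when $C_A$ is bounded, and it was asked in \cite[Section 3.1]{bjjs15} whether it is true in general. It is not.

\begin{cor}
Let $A(x_1,x_2)=(x_1+x_2,x_2)$. Then $A$ is not normal, but $C_A$ is subnormal in $L^2(\rbb^2,e^{x_1^2+x_2^2}\D x)$.
\end{cor}
\begin{proof}
Here $\hsf(x)=\exp(\|A^{-1}x\|^2-\|x\|^2)$. Hence
\begin{align*}
\beta_n(x)=e^{\|A^nx\|^2-\|x\|^2}=e^{n^2x_2^2+2nx_1x_2}=\frac1{\sqrt\pi}\int_\rbb e^{2nx_2(x_1+s)}e^{-s^2}\D s.
\end{align*}
This is a moment sequence, so Theorem \ref{comp}(i) applies.
\end{proof}

\subsection{\label{scsim}Similarity of composition operators}
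For composition operators, the second requirement in Theorem \ref{main}(iii) is redundant.

\begin{thm}\label{csim}
The operator $C_\phi$ satisfies the equivalent conditions of Theorem {\em\ref{main}} if and only if it satisfies \eqref{R}. In this case it is similar to a subnormal operator. This happens, in particular, if $\hsf>0$ and $\esf((\hsf\circ\phi/\hsf)^p)\Le q$ a.e.\ $[\mu]$ for some $p>0$ and $q<1$.
\end{thm}
\begin{proof}
The last assertion follows from \eqref{Ep}, and the necessity of \eqref{R} is a part of Theorem \ref{main}. Assume \eqref{R}, and take $\eta\in(0,1)$ so small that
\begin{align*}
\delta\big(\sqrt{1-\eta}-\eta^{1/4}\big)>\sqrt\eta+(1+\sqrt2)\eta^{1/4}.
\end{align*}
Put $\varOmega=\{\hsf\Ge\eta\,\hsf\circ\phi\}$.

{\em Step} 1. $\esf(\chi_\varOmega)\Ge\eta$ a.e.\ $[\mu]$.

Write $\esf(\chi_\varOmega)=e\circ\phi$ with a measurable $e$. If the claim fails, then $\int_{\{e<\eta\}}\hsf\D\mu>0$. So there are $t>0$ and a set $\varDelta$ of finite positive measure on which $e<\eta$ and $t\Le\hsf\Le2t$. Put $m=\mu(\phi^{-1}(\varDelta))$ and $\varGamma=\phi^{-1}(\varDelta)\setminus\varOmega$. Then $\hsf\Le2\eta t$ on $\varGamma$, and
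\begin{gather*}
\mu(\varDelta)\Le m/t,\qquad\mu(\phi^{-1}(\varDelta)\cap\varOmega)\Le\eta m,\\
\mu(\varGamma)\Ge(1-\eta)m,\qquad\mu(\phi^{-1}(\varGamma))\Le2\eta tm.
\end{gather*}
Let $z=\eta^{1/4}\sqrt t$ and $f=z\chi_\varDelta+\chi_\varGamma$. Then $f\in\dz{C_\phi}$ and
\begin{align*}
(C_\phi-z)f=z\chi_{\phi^{-1}(\varDelta)\cap\varOmega}-z^2\chi_\varDelta+\chi_{\phi^{-1}(\varGamma)}.
\end{align*}
Consequently,
\begin{align*}
\|(C_\phi-z)f\|\Le z\sqrt m\big(\sqrt\eta+(1+\sqrt2)\eta^{1/4}\big),\qquad\|f\|\Ge\sqrt m\big(\sqrt{1-\eta}-\eta^{1/4}\big).
\end{align*}
By the choice of $\eta$, this contradicts \eqref{R}.

{\em Step} 2. $C_\phi$ satisfies \Hc1c for some $c$ in an equivalent inner product.

Define $\varPi g=\esf(\chi_\varOmega g)/\esf(\chi_\varOmega)$. By Step 1 and the conditional Cauchy--Schwarz inequality, $|\varPi g|^2\Le\eta^{-1}\esf(\chi_\varOmega|g|^2)$. So $\varPi$ is a bounded idempotent on $L^2(\mu)$, and it fixes the range of $C_\phi$. Hence
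\begin{align*}
\is fg'=\is{\varPi f}{\varPi g}+\is{f-\varPi f}{g-\varPi g}
\end{align*}
is an equivalent inner product. For $f,g\in\dz{C_\phi}$, we have $\is{C_\phi f}g'=\is{C_\phi f}{\varPi g}$. By \eqref{polar},
\begin{align*}
|\is{C_\phi f}g'|^2&\Le\|Uf\|^2\int(\hsf\circ\phi)|\varPi g|^2\D\mu\\
&\Le\eta^{-1}\|f\|^2\int_\varOmega(\hsf\circ\phi)|g|^2\D\mu\Le\eta^{-2}\|f\|^2\|C_\phi g\|^2.
\end{align*}
This proves Step 2, and thus condition (iii) of Theorem \ref{main} holds.
\end{proof}

\subsection{\label{sex}Sharpness}
The first example shows that $\frac14$ is the best constant in Theorem \ref{comp}(ii), and that Theorem \ref{gap} fails for every $c>\frac12$. We have not determined the best constant in Theorem \ref{gap}.

\begin{exa}
Fix $q\in(\frac14,1)$ and $\epsilon\in(0,q)$. Let $X=\zbb$ and $\phi(n)=n-1$. Choose $\mu$ so that
\begin{align*}
\frac{\hsf(n-1)}{\hsf(n)}=\frac{\mu(n)^2}{\mu(n-1)\mu(n+1)}
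\end{align*}
equals $q$ for odd $n$ and $\epsilon$ for even $n$. Then $\hsf\circ\phi\Le q\hsf$, so $C_\phi$ satisfies \Hc p{\sqrt q} for all $p$ by \eqref{Ep}. If $C_\phi$ is subnormal, then $\mu(n)=\|C_\phi^n\chi_{\{0\}}\|^2$, $n\Ge0$, is a moment sequence. Hence the matrices
\begin{align*}
\Big[\mu(i+j)\big/\sqrt{\mu(2i)\mu(2j)}\Big]_{i,j=1}^m
\end{align*}
are positive semidefinite. As $\epsilon\to0$, such a matrix tends to the tridiagonal matrix with $1$ on the diagonal and $\sqrt q$ next to it. The least eigenvalue of the limit is $1-2\sqrt q\cos\frac\pi{m+1}$, which is negative for large $m$. So $C_\phi$ is not subnormal for small $\epsilon$.
\end{exa}

In the remaining two examples, $X=\{x_n\colon n\in\zbb\}\cup\{y_n\colon n\in\nbb\}$, and $\phi$ is given by $\phi(x_n)=x_{n-1}$, $\phi(y_{n+1})=y_n$ and $\phi(y_1)=x_0$. We take $\mu(x_0)=1$, $\mu(x_1)=1-\epsilon$ and $\mu(y_1)=\epsilon$ with $0<\epsilon<1$, so that $\hsf(x_0)=1$. The other masses are determined by prescribing $\hsf$.

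The next example shows that no gap for a single power, however wide, implies subnormality. So similarity cannot be dispensed with in Theorem \ref{main}.

\begin{exa}
Fix $p,c\in(0,\infty)$, and choose $R$ such that $2R^{-p}\Le c^{2p}$. Prescribe $\hsf(x_n)=R^n$ and $\hsf(y_n)=\epsilon^{1/p}R^n$. Then $\esf((\hsf\circ\phi/\hsf)^p)$ equals $(2-\epsilon)R^{-p}$ on $\{x_1,y_1\}$ and $R^{-p}$ elsewhere. By \eqref{Ep}, $C_\phi$ satisfies \Hc pc.

Suppose $C_\phi$ has a normal extension $N$. For $f,g\in\dz{C_\phi^n}$, we then have $|\is{C_\phi^nf}g|=|\is f{N^{*n}g}|\Le\|f\|\|C_\phi^ng\|$. Taking $f=\chi_{\{x_{1-n}\}}$ and $g=\chi_{\{y_1\}}$, we get
\begin{align*}
\epsilon^2\Le\mu(x_{1-n})\mu(y_{n+1})=b_n\epsilon^{1+n/p},
\end{align*}
where $b_n$ does not depend on $\epsilon$. For a fixed $n>p$, this is false when $\epsilon$ is small.
\end{exa}

Finally, some gap is needed even for similarity, and even for bounded composition operators.

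\begin{exa}
Put $\theta=(1-\epsilon)/(1-\epsilon/2)<1$. Prescribe $\hsf(x_n)=1$ for $n\Le0$, and $\hsf(x_n)=\theta$, $\hsf(y_n)=2$ for $n\Ge1$. Then $\esf(\hsf\circ\phi/\hsf)=1$, so $C_\phi$ is hyponormal, and $\|C_\phi\|^2=2$.

Suppose $C_\phi$ has a normal extension $N$ with respect to a Hilbert norm $\|\cdot\|'$ such that $K^{-1}\|\cdot\|\Le\|\cdot\|'\Le K\|\cdot\|$. Let $E$ be the spectral projection of $N$ for $\{|z|^2>\theta\}$. Since $\|C_\phi^n\chi_{\{x_1\}}\|^2\Le\theta^n$ for all $n$, we have $E\chi_{\{x_1\}}=0$. Let $f=\chi_{\{x_{1-2n}\}}$ with $n\in\nbb$. Then $\|f\|=\|C_\phi^nf\|=1$ and $EN^{2n}f=E\chi_{\{y_1\}}$. By the spectral theorem,
\begin{align*}
K^{-2}\Le\|N^nf\|'^{\,2}\Le\theta^n\|f\|'^{\,2}+\|f\|'\,\|EN^{2n}f\|'\Le K^2(\theta^n+\sqrt\epsilon).
\end{align*}
Letting $n\to\infty$, we get $K\Ge\epsilon^{-1/8}$. The orthogonal sum of these operators over $\epsilon=\frac12,\frac13,\dots$ is a bounded hyponormal composition operator (cf.\ \cite[Appendix C]{bjjs15}). It is not similar to a subnormal operator, because such a similarity would restrict to all summands with the same $K$.
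\end{exa}

\begin{thebibliography}{99}
\bibitem{bisg} T. M. Bisgaard, The two-sided complex moment problem, \emph{Ark. Mat.} {\bf 27} (1989), 23--28.
\bibitem{bis} E. Bishop, Spectral theory for operators on a Banach space, \emph{Trans. Amer. Math. Soc.} {\bf 86} (1957), 414--445.
\bibitem{boas} R. P. Boas, The Stieltjes moment problem for functions of bounded variation, \emph{Bull. Amer. Math. Soc.} {\bf 45} (1939), 399--404.
\bibitem{bh} A. Borichev, H. Hedenmalm, Completeness of translates in weighted spaces on the half-line, \emph{Acta Math.} {\bf 174} (1995), 1--84.
\bibitem{bra} J. Bram, Subnormal operators, \emph{Duke Math. J.} {\bf 22} (1955), 75--94.
\bibitem{bjjs14} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, On unbounded composition operators in $L^2$-spaces, \emph{Ann. Mat. Pura Appl.} {\bf 193} (2014), 663--688.
\bibitem{bjjs15} \bysame, Unbounded subnormal composition operators in $L^2$-spaces, \emph{J. Funct. Anal.} {\bf 269} (2015), 2110--2164; numbering as in arXiv:1303.6486.
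\bibitem{bjjs16} \bysame, A subnormal weighted shift on a directed tree whose $n$th power has trivial domain, \emph{J. Math. Anal. Appl.} {\bf 435} (2016), 302--314.
\bibitem{bjjs17} \bysame, Subnormality of unbounded composition operators over one-circuit directed graphs: exotic examples, \emph{Adv. Math.} {\bf 310} (2017), 484--556.
\bibitem{bjjs26} \bysame, Solutions to the `moment property implies subnormality' and injectivity problems for composition operators on one-circuit graphs, arXiv:2609.31173.
\bibitem{emb} M. R. Embry, A generalization of the Halmos--Bram criterion for subnormality, \emph{Acta Sci. Math. (Szeged)} {\bf 35} (1973), 61--64.
\bibitem{foi} C. Foia\c s, D\'ecompositions en op\'erateurs et vecteurs propres. I, \emph{Rev. Roumaine Math. Pures Appl.} {\bf 7} (1962), 241--282.
\bibitem{fri} K. Friedrichs, On certain inequalities and characteristic value problems for analytic functions and for functions of two variables, \emph{Trans. Amer. Math. Soc.} {\bf 41} (1937), 321--364.
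\bibitem{hal} P. R. Halmos, Normal dilations and extensions of operators, \emph{Summa Brasil. Math.} {\bf 2} (1950), 125--134.
\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A non-hyponormal operator generating Stieltjes moment sequences, \emph{J. Funct. Anal.} {\bf 262} (2012), 3946--3980.
\bibitem{kv} O. M. Katkova, A. M. Vishnyakova, On sufficient conditions for the total positivity and for the multiple positivity of matrices, \emph{Linear Algebra Appl.} {\bf 416} (2006), 1083--1097.
\bibitem{kt} H.-K. Kwon, S. Treil, Similarity of operators and geometry of eigenvector bundles, \emph{Publ. Mat.} {\bf 53} (2009), 417--438.
\bibitem{lam} A. Lambert, Subnormality and weighted shifts, \emph{J. London Math. Soc.} {\bf 14} (1976), 476--480.
\bibitem{mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} {\bf 14} (1986), 210--231.
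\bibitem{ota} S. \^Ota, Some classes of $q$-deformed operators, \emph{J. Operator Theory} {\bf 48} (2002), 151--186.
\bibitem{osz} S. \^Ota, F. H. Szafraniec, Notes on $q$-deformed operators, \emph{Studia Math.} {\bf 165} (2004), 295--301.
\bibitem{sch} K. Schm\"udgen, \emph{Unbounded self-adjoint operators on Hilbert space}, Springer, 2012.
\bibitem{ss2} J. Stochel, F. H. Szafraniec, On normal extensions of unbounded operators. II, \emph{Acta Sci. Math. (Szeged)} {\bf 53} (1989), 153--177.
\bibitem{ss98} \bysame, The complex moment problem and subnormality: a polar decomposition approach, \emph{J. Funct. Anal.} {\bf 159} (1998), 432--491.
\bibitem{sz} F. H. Szafraniec, Normals, subnormals and an open question, arXiv:0906.5412.
\bibitem{nf} B. Sz.-Nagy, C. Foia\c s, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.
\end{thebibliography}
\end{document}
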